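\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\bl}{\mathfrak{b}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\lke}{\mathrm{lk}_e}

\title{Surgery lattices and finite type invariants of knots in rational homology 3--spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Null Lagrangian-preserving surgeries filter the vector space spanned by null-homologous knots in rational homology 3--spheres. Moussard proved that the associated graded space is a quotient of an explicit space of diagrams. She identified the two spaces for trivial Blanchfield modules and for large direct sums, and deduced that the invariants of Kricker and of Lescop are universal for knots with trivial Alexander polynomial. We give a shorter proof of these results. Its main point is that passing to a sublattice of prime index in the linking lattice of a surgery presentation is itself a Lagrangian-preserving surgery. No classification of linking forms or of Blanchfield forms is needed.
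\end{abstract}

\tableofcontents

\section{Introduction}

Finite type invariants go back to the work of Goussarov and Vassiliev on knots in $S^3$ and of Ohtsuki \cite{Oht} on integral homology spheres. One chooses a move, filters the vector space spanned by the objects by alternating sums over disjoint moves, and tries to describe the graded space by diagrams. For 3--manifolds, Goussarov and Habiro took as their move the Borromean surgery of Matveev \cite{Mat,GGP,Hab}.

Garoufalidis and Rozansky \cite{GR} treated knots in integral homology spheres, allowing only the Borromean surgeries whose leaves do not link the knot. For knots with trivial Alexander polynomial, they computed the graded space by means of Kricker's lift of the Kontsevich integral \cite{Kri,GK}. Lescop \cite{Les11,Les13} built a second invariant from configuration spaces, and introduced the null Lagrangian-preserving surgeries, which are the appropriate moves in rational homology spheres.

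The rational theory is the subject of Moussard's paper \cite{Mou19}. For each Blanchfield module $(\Al,\bl)$, with annihilator $\delta$, she obtains maps
$$\A_n^{aug}(\Al,\bl)\xrightarrow{\ \varphi_n\ }\G_n(\Al,\bl)\xrightarrow{\ Z_n^{aug}\ }\A_n^{aug}(\delta).$$
The middle term is the graded space, the outer terms are spaces of diagrams, and $Z^{aug}$ combines the Lescop or Kricker invariant with the order of the first homology group. Her main theorem says that $\varphi_n$ is onto and that the composition is an explicit map $\psi_n$. She shows that $\psi_n$ is bijective when $\Al$ is trivial or is a sum of sufficiently many isomorphic modules, which gives universality in those cases. Audoux and Moussard later found that $\psi_n$ can have a kernel \cite{AM17} and that $\varphi_n$ is always injective \cite{AM22}; they take the existence and the surjectivity of $\varphi_n$ from \cite{Mou19}.

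We reprove Theorems 2.7 and 2.9--2.12 of \cite{Mou19} in full generality. The original proof has three substantial parts, and we replace each of them.
\begin{itemize}
\item \emph{Surjectivity of $\varphi_n$.} In \cite{Mou19} this rests on three results of \cite{Mou12a}: the decomposition of Lagrangian-preserving surgeries into elementary ones, and the computation of degree one invariants for rational homology spheres and for rational homology tori. We use none of them. Modulo Borromean surgeries, a rational homology handlebody is a lattice. A degree one invariant takes the same value on all its sublattices of prime index $p$, because a plane over $\Z/p\Z$ contains at least three lines. Apart from the determinant, only a rational quadratic form is then left, and it can be diagonalized.
\item \emph{Construction of $\varphi_n$.} We observe that a bracket, as a function of one leaf, is a homomorphism on the fundamental group of an infinite cyclic covering. The Hurewicz theorem then replaces the study of crossings and commutators in \cite[Section~3]{Mou19}.
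\item \emph{Direct sums.} The case by case argument of \cite[Section~7]{Mou19}, based on the classification of Blanchfield modules \cite{Mou12b}, is replaced by one computation with quasi-reflections.
\end{itemize}

Besides textbook material, we use four results, stated as Theorems \ref{thdeg0}, \ref{thGGP}, \ref{thAL} and \ref{thsplit}. Three of them are also inputs of \cite{Mou19}. The remaining one, Theorem \ref{thAL}, concerns integral homology handlebodies, where \cite{Mou19} needs its rational generalization. No statement of \cite{Mou19} is assumed.

Several ideas are borrowed. The definitions of $\varphi_n$, $\psi_n$ and $Z^{aug}$, the treatment of self-crossings in Lemma \ref{lemleaf}, and the opening of edges and the rational rotation in Section \ref{secpsi} come from \cite{Mou19}. That leaves behave homologically is a basic principle of \cite{GGP,Hab}. The cabled tori of Lemma \ref{lemindex} are examples of the $d$--tori of \cite{Mou12a}. The use of four squares is classical in the study of the Witt group of $\Q$, and so is the use of quasi-reflections in the study of unitary groups.

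\paragraph{Notations.}
Manifolds and knots are oriented, and homeomorphisms preserve orientations. A $\Q$--sphere, $\Q$--ball or $\Q$--handlebody is a compact 3--manifold with the rational homology of $S^3$, of $B^3$ or of a handlebody; $\Z$--handlebodies are defined likewise. A $\Q$SK--pair $(M,K)$ consists of a $\Q$--sphere and a knot that is trivial in $H_1(M;\Z)$. We set $\Lambda=\Q[t^{\pm1}]$ and $\bar f(t)=f(t^{-1})$. For each prime $p$, we write $v_p$ for the $p$--adic valuation and we fix a $\Q$--sphere $M_p$ with $|H_1(M_p;\Z)|=p$.

\paragraph{Plan of the paper.}
Section \ref{secresults} contains the definitions, the quoted results and the statements. The map $\varphi_n$ is constructed in Sections \ref{secleaf} and \ref{secdiagrams}, and shown to be onto in Section \ref{secsurj}. Section \ref{secaug} computes $Z_n^{aug}\circ\varphi_n$. Section \ref{secpsi} deals with direct sums.

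\section{Statement of the results} \label{secresults}

\subsection{Null LP--surgeries and their filtration}

Let $(M,K)$ be a $\Q$SK--pair, $X$ the exterior of $K$ and $\tilde X$ its infinite cyclic covering. The \emph{Alexander module} $\Al=H_1(\tilde X;\Q)$ is a finitely generated torsion $\Lambda$--module; let $\delta$ generate its annihilator. For 1--cycles $J,J'$ of $\tilde X$ with disjoint projections, choose a rational chain $S$ with $\partial S=\delta J$ and set $\lke(J,J')=\delta^{-1}\sum_k\langle S,t^kJ'\rangle t^k$. This pairing is $\Lambda$--linear in $J$ and hermitian. Modulo $\Lambda$, it induces the \emph{Blanchfield form} $\bl:\Al\times\Al\to\delta^{-1}\Lambda/\Lambda$, which is non-degenerate \cite{Bla}. We call $(\Al,\bl)$ the \emph{Blanchfield module} of the pair.

For a $\Q$--handlebody $A$, the map $H_1(\partial A;\Q)\to H_1(A;\Q)$ is onto, and its kernel is the \emph{Lagrangian} of $A$. An \emph{LP--surgery} $\frac BA$ replaces a $\Q$--handlebody $A$, lying in the interior of a 3--manifold, by a $\Q$--handlebody $B$ with the same boundary and the same Lagrangian. Connected sum with a $\Q$--sphere is the case of genus $0$. A subset of $X$ is \emph{null} if all its loops have linking number zero with $K$, and $\frac BA$ is a \emph{null LP--surgery} if $A$ is null.

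\begin{theorem}[{\cite[Lemma 2.1 with its proof, Theorem 1.14]{Mou15}}] \label{thdeg0}
A null LP--surgery $\frac BA$ preserves the equivariant linking numbers of cycles lying outside the lifts of $A$, and the identity on these cycles induces an isomorphism of Blanchfield modules. Up to multiplication by a power of $t$, every isomorphism between the Blanchfield modules of two $\Q$SK--pairs is induced by a finite sequence of null LP--surgeries.
\end{theorem}

From now on, fix a Blanchfield module $(\Al,\bl)$. A \emph{marking} of a pair is an isomorphism from $(\Al,\bl)$ to its Blanchfield module. Let $\F_0$ be the $\Q$--vector space with basis the homeomorphism classes of pairs that admit a marking. Disjoint null LP--surgeries $s_1,\dots,s_n$ on such a pair define a \emph{bracket}
$$[(M,K);s_1,\dots,s_n]=\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}(M,K)(s_I),$$
where $(M,K)(s_I)$ results from the surgeries indexed by $I$. These brackets span a subspace $\F_n$, and we set $\G_n(\Al,\bl)=\F_n/\F_{n+1}$. A \emph{finite type invariant of degree at most $n$} is a linear map on $\F_0$ that vanishes on $\F_{n+1}$.

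\subsection{Borromean surgeries}

A \emph{Y--graph} is an embedded oriented surface made of a disk with three arms, its \emph{body}, and of an annulus, or \emph{leaf}, at the end of each arm. We view the leaves as framed knots. The orientation of the surface orients them and orders them cyclically. A Y--graph determines an LP--surgery on its regular neighborhood, the \emph{Borromean surgery}, which preserves integral homology \cite{Mat,GGP}. A \emph{Y--link} is a disjoint union of Y--graphs. If $\Gamma\subset X$ is a null Y--link with $n$ components, we write $[\Gamma]$ for the class of its bracket in $\G_n(\Al,\bl)$.

\begin{theorem}[{\cite[Lemma 2.2, Theorem 3.1, Section 4]{GGP}}] \label{thGGP}
Null Y--links satisfy the following relations.
\begin{enumerate}
\item If a leaf has framing $0$ or $1$ and bounds a disk in $X$ whose interior misses $\Gamma$, then $[\Gamma]=0$.
\item Let an arc, starting where a leaf $\ell$ meets the body, cut $\ell$ into two null leaves $\ell'$ and $\ell''$. If $\Gamma'$ and $\Gamma''$ have these leaves in place of $\ell$, then $[\Gamma]=[\Gamma']+[\Gamma'']$.
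\item The relations AS and IHX hold for Y--links that differ in a ball by the usual pictures, with blackboard framing, the central edge of IHX being replaced by a Hopf link of two leaves.
\end{enumerate}
\end{theorem}

In \cite{GGP} these relations are proved in any compact 3--manifold, modulo brackets of Y--links with more components. We apply them in a regular neighborhood of the graphs, disk, arc or ball concerned. This neighborhood is null, so the error terms lie in $\F_{n+1}$.

\begin{theorem}[{\cite[Theorem 2.5]{Habe}, \cite[Lemma 4.11]{AL}}] \label{thAL}
Two $\Z$--handlebodies with the same boundary and the same Lagrangian are related by Borromean surgeries in their interiors.
\end{theorem}

\subsection{Diagram spaces}

An \emph{$(\Al,\bl)$--colored diagram} is a unitrivalent graph in which each component has a trivalent vertex, with the following decorations. The half-edges at each trivalent vertex are cyclically ordered. The edges are oriented and labelled in $\Lambda$. Each univalent vertex $v$, called a \emph{leg}, has a color $\gamma_v\in\Al$. Distinct legs $v,w$ have a \emph{linking} $f_{vw}\in\delta^{-1}\Lambda$ that lifts $\bl(\gamma_v,\gamma_w)$, with $f_{wv}=\bar f_{vw}$. The \emph{degree} is the number of trivalent vertices.

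We call $(\gamma_v,(f_{vw})_{w\neq v})$ the \emph{row} of $v$. When the data not involving $v$ are fixed, the possible rows of $v$ form a $\Lambda$--module. The space $\A_n(\Al,\bl)$ is spanned over $\Q$ by the diagrams of degree $n$, subject to the following relations.
\begin{itemize}
\item AS and IHX, where the central edge of IHX is labelled by $1$.
\item LE and LV: a diagram is $\Q$--linear in each edge label and in each row.
\item OR: an edge may be reversed if its label is conjugated.
\item Hol: at a trivalent vertex, the labels may be multiplied simultaneously by $t$ for each outgoing half-edge and by $t^{-1}$ for each incoming one.
\item EV: a factor of the label of an edge directed towards a leg may be moved to the row of that leg.
\item LD: suppose the edges at the legs $v,w$ are labelled by $1$, and $D,D'$ differ only in that $f^D_{vw}=f^{D'}_{vw}+P$ with $P\in\Lambda$. Then $D-D'$ is the diagram in which these two edges are fused into one, directed from the side of $v$ to that of $w$ and labelled by $P$.
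\item Aut: an automorphism of $(\Al,\bl)$ may be applied to all colors at once.
\end{itemize}
The space $\A_n(\delta)$ is spanned by the diagrams of degree $n$ without legs, with edge labels now in $\delta^{-1}\Lambda$, modulo AS, IHX, LE, OR and Hol. (At a vertex with a loop, Hol is the relation Hol$'$ of \cite{Mou19}; in $\A_n(\Al,\bl)$ this case follows from the other relations.) Allowing in addition isolated vertices $\bullet_p$, labelled by primes and of degree $1$, gives the spaces $\A_n^{aug}(\Al,\bl)$ and $\A_n^{aug}(\delta)$.

Let $D$ be a colored diagram, where we assume by OR and EV that the edges at the legs are labelled by $1$. Let $\psi_n(D)$ be the sum, over all partitions of the legs into pairs $\{v,w\}$, of the diagram obtained by fusing each pair into an edge labelled by $f_{vw}$, directed as in LD. This defines $\psi_n:\A_n(\Al,\bl)\to\A_n(\delta)$, see Lemma \ref{lemcut}. We extend it to the augmented spaces by keeping the isolated vertices.

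In Sections \ref{secdiagrams} and \ref{secsurj}, we establish:

\begin{theorem} \label{thphi}
For every Blanchfield module and every $n\geq0$, surgery defines a canonical linear surjection $\varphi_n:\A_n^{aug}(\Al,\bl)\to\G_n(\Al,\bl)$.
\end{theorem}

\subsection{The invariants of Lescop and Kricker}

A colored diagram is \emph{split} if it is a disjoint union of tripods whose edges are labelled by $1$ and directed towards the legs. Let $\Gamma$ be a null Y--link in a marked pair, with a chosen lift of each component to $\tilde X$. It has a split diagram $D(\Gamma)$, with one tripod for each component: the colors are the classes of the lifted leaves, and the linkings are their equivariant linking numbers.

Let $Z=(Z_n)_{n\geq0}$ be the Lescop invariant \cite{Les11} or the Kricker invariant \cite{Kri,GK,Mou20}, so that $Z_n(M,K)\in\A_n(\delta)$ and $Z_0=1$. We need only the following cases of the splitting formulas.

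\begin{theorem}[{\cite[Theorem 1.1]{Les13}, \cite[Theorem 1.1]{Mou20}}] \label{thsplit}
Let $x$ be the bracket of $n$ disjoint null LP--surgeries. Then $Z_k(x)=0$ for $k<n$. If one of the surgeries has genus $0$, then $Z_n(x)=0$. If they are the surgeries on a Y--link $\Gamma$, then $Z_n(x)=\psi_n(D(\Gamma))$.
\end{theorem}

With disjoint union as the product, set
$$Z^{aug}(M,K)=Z(M,K)\,\omega\big(|H_1(M;\Z)|\big),\qquad\text{where }\ \omega(r)=\exp\Big(-\sum_pv_p(r)\,\bullet_p\Big).$$
In Section \ref{secaug}, we establish:

\begin{theorem} \label{thZ}
For every Blanchfield module, $Z_n^{aug}$ vanishes on $\F_{n+1}$ and satisfies $Z_n^{aug}\circ\varphi_n=\psi_n$.
\end{theorem}

Universality for knots with trivial Alexander polynomial follows.

\begin{theorem} \label{thuniv}
If $\Al=0$, then $\varphi_n$ and $Z_n^{aug}:\G_n(\Al,\bl)\to\A_n^{aug}(1)$ are isomorphisms for all $n$. For two pairs $(M,K)$ and $(M',K')$ with trivial Alexander module and $|H_1(M;\Z)|=|H_1(M';\Z)|$, the Lescop invariants agree up to degree $n$ if and only if the Kricker invariants do.
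\end{theorem}
\begin{proof}
All linkings lie in $\Lambda$, so LD replaces them by $0$ at the cost of diagrams with fewer legs. A diagram with a zero row vanishes by LV. Hence the tautological map $\A_n^{aug}(1)\to\A_n^{aug}(\Al,\bl)$ is onto. As $\psi_n$ is a left inverse, both maps are bijective, and Theorems \ref{thphi} and \ref{thZ} give the first assertion. By induction on $n$, each of the two conditions in the second assertion means that $(M,K)-(M',K')\in\F_{n+1}$.
\end{proof}

\subsection{The map $\psi_n$ for direct sums}

In Section \ref{secpsi}, we establish:

\begin{theorem} \label{thsum}
If $N\geq 3n/2$, then $\psi_n:\A_n\big((\Al,\bl)^{\oplus N}\big)\to\A_n(\delta)$ is an isomorphism.
\end{theorem}

Applying this in all degrees up to $n$, we see that $\varphi_n$ and $Z_n^{aug}$ are isomorphisms for the module $(\Al,\bl)^{\oplus N}$.

\section{Equivariant calculus on one leaf} \label{secleaf}

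Fix a marked pair. Let $\Gamma^-$ be a null Y--link with chosen lifts, from which some leaves have been removed. Let $(\ell_w)_{w\in V}$ be the remaining leaves, $\tilde\ell_w$ their lifts and $\gamma_w\in\Al$ the classes of these lifts. Set
$$E=\big\{(\gamma,(f_w))\in\Al\times(\delta^{-1}\Lambda)^V \ \big|\ f_w \text{ lifts } \bl(\gamma,\gamma_w)\text{ for all }w\big\}.$$
Fix an arm without a leaf. A null leaf $\ell$ attached to it has a row $\big([\tilde\ell],(\lke(\tilde\ell,\tilde\ell_w))_w\big)\in E$.

\begin{lemma} \label{lemleaf}
\begin{enumerate}
\item Every element of $E$ has a positive multiple that is the row of a null leaf. This leaf can be chosen to avoid any given null $\Q$--handlebody $A$ disjoint from $\Gamma^-$.
\item If only one leaf is missing, then $[\Gamma^-\cup\ell]$ is a $\Q$--linear function of the row of $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be the exterior of $\Gamma^-$ in $X$, based at the end of the arm, and let $\tilde Y\subset\tilde X$ be its preimage. The map $H_1(\tilde Y;\Q)\to\Al$ is onto, and its kernel is generated over $\Lambda$ by meridians of the $\tilde\ell_w$. The rows of these meridians form the standard basis of $\ker(E\to\Al)=\Lambda^V$. Therefore taking rows is an isomorphism
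$$\pi_1(\tilde Y)^{ab}\otimes\Q=H_1(\tilde Y;\Q)\xrightarrow{\ \cong\ }E.$$
Every element of $\pi_1(\tilde Y)\subset\pi_1(Y)$ is represented by a null leaf. Since $H_1(A,\partial A;\Q)=0$, the loops that avoid the lifts of $A$ already span $H_1(\tilde Y;\Q)$. This proves (1).

Adding a positive twist to the framing of $\ell$ is a band sum with a small $1$--framed unknot. Changing a self-crossing of $\ell$ is a band sum with a meridian of $\ell$. In both cases, slide the foot of the band along $\ell$ to the arm and cut there by Theorem \ref{thGGP}(2). The leaf that has been cut off bounds a disk once the rest of $\ell$ is erased, so it contributes $0$ by Theorem \ref{thGGP}(1). Thus $[\Gamma^-\cup\ell]$ depends only on the class of $\ell$ in $\pi_1(\tilde Y)$. By Theorem \ref{thGGP}(2), it is a homomorphism from this group to a $\Q$--vector space. It therefore factors through $E$.
\end{proof}

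In particular, replacing a leaf by an $s$--fold cable multiplies both its row and the bracket by $s$.

\begin{lemma} \label{lemsame}
If two null Y--links in the same marked pair satisfy $D(\Gamma)=D(\Gamma')$, then $[\Gamma]=[\Gamma']$.
\end{lemma}
\begin{proof}
Bodies are disks, and dragging one around $K$ changes its lift. After an isotopy of $\Gamma'$, we may thus assume that $\Gamma$ and $\Gamma'$ have the same bodies with the same lifts, and that their leaves $\ell_v$, $\ell'_w$ are otherwise disjoint. For $v\neq w$, the difference $P_{vw}=\lke(\tilde\ell'_v,\tilde\ell_w)-f_{vw}$ lies in $\Lambda$. Cabling all leaves $s$ times multiplies both brackets by $s^{3n}$ and each $P_{vw}$ by $s^2$, so we may assume $P_{vw}\in\Z[t^{\pm1}]$. Pushing a finger of $\ell'_v$ across $\ell_w$ is an isotopy of $\Gamma'$; it changes $P_{vw}$ by any prescribed $\pm t^k$ and leaves the other differences alone. So we may assume that all $P_{vw}$ vanish. Now replace the leaves of $\Gamma$ by those of $\Gamma'$, one at a time. No row changes, and Lemma \ref{lemleaf}(2) applies at each step.
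\end{proof}

\section{From colored diagrams to Y--links} \label{secdiagrams}

A colored diagram $D$ determines a split diagram $\cut(D)$ as follows. Direct the edges at the legs towards the legs and move their labels to the rows, as in OR and EV. Then cut every other edge. If its label is $P$, color the new legs $v$ (on the side of the origin) and $w$ by $0$, set $f_{vw}=P$, and set their other linkings to $0$. By LD, and since a zero row kills a diagram, we have $D=\cut(D)$ in $\A_n(\Al,\bl)$.

\begin{lemma} \label{lemcut}
Let $F$ be a function from split diagrams of degree $n$ to a $\Q$--vector space. Assume that $F$ satisfies AS, LV and Aut, that it is unchanged when the three rows of a tripod are multiplied in turn by $t$, and that $F\circ\cut$ satisfies IHX. Then $F\circ\cut$ induces a linear map on $\A_n(\Al,\bl)$.
\end{lemma}
\begin{proof}
The relations OR and EV are built into $\cut$, and LE becomes a case of LV. Only LD is not then among the assumptions. In that relation, LV at $v$ shows that $F(\cut D)-F(\cut D')$ is the value of $F$ on a diagram where $v$ has color $0$, linking $P$ with $w$, and no other linking. By LV at $w$, this value is the sum of two terms. In the first, $w$ also has color $0$ and no other linking; this is the cut of the fused diagram. In the second, the row of $v$ is zero, so it vanishes.
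\end{proof}

The sum over pairings satisfies these assumptions, so $\psi_n$ is well defined.

\begin{proposition} \label{propphi}
There is a unique linear map $\varphi_n:\A_n(\Al,\bl)\to\G_n(\Al,\bl)$ such that $\varphi_n(D(\Gamma))=[\Gamma]$ for every null Y--link $\Gamma$ with $n$ components in every marked pair.
\end{proposition}
\begin{proof}
Fix a marked pair and a split diagram $D$. Attaching leaves one at a time by Lemma \ref{lemleaf}(1), we find a Y--link $\Gamma$ whose diagram is $D$ with the row of each leg $v$ multiplied by some integer $s_v>0$. So the diagrams $D(\Gamma)$ span $\A_n(\Al,\bl)$, and we must set
$$F(D)=[\Gamma]\big/\textstyle\prod_vs_v.$$
Two choices of $\Gamma$ have cables with the same diagram, so $F$ is well defined by Lemma \ref{lemsame}. It satisfies LV at $v$ by Lemma \ref{lemleaf}(2), since the leaf at $v$ can be attached last.

Changing the lift of one component multiplies its three rows by $t$ and does not affect the bracket. This is the invariance required in Lemma \ref{lemcut}. Changing all lifts shows that $F$ is unchanged when the marking is multiplied by $t$. Given a null LP--surgery $\frac BA$, choose $\Gamma$ disjoint from $A$. It has the same diagram before and after the surgery, and its two brackets differ by $[(M,K);\Gamma,\frac BA]\in\F_{n+1}$. By Theorem \ref{thdeg0}, $F$ is therefore independent of the marked pair. In particular it satisfies Aut.

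Theorem \ref{thGGP}(3) gives AS. For IHX, first attach all leaves except the two that come from the central edge. Join the two free arms by an arc that lifts to an arc between the lifted bodies, and insert a small positive Hopf link in it. Modifying this Y--link in a ball around the arc and the two bodies realizes the other two terms of the relation, with the same integers $s_v$, so Theorem \ref{thGGP}(3) applies. Conclude with Lemma \ref{lemcut}.
\end{proof}

The operators $\partial_p:(M,K)\mapsto(M,K)-(M\sharp M_p,K)$ commute and send $\F_k$ to $\F_{k+1}$. We extend $\varphi_n$ to $\A_n^{aug}(\Al,\bl)$ by
$$\varphi_n(D\sqcup\bullet_{p_1}\sqcup\dots\sqcup\bullet_{p_m})=\partial_{p_1}\cdots\partial_{p_m}\varphi_{n-m}(D).$$
Its image is spanned by the brackets in which every surgery is a Borromean surgery or a connected sum with some $M_p$.

\section{Surjectivity of the map $\varphi_n$} \label{secsurj}

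Surjectivity follows from a statement about a single LP--surgery, in which the knot plays no role. Fix the boundary $\Sigma$ and the Lagrangian $\Lag$ of a $\Q$--handlebody. Let $\Hb$ be the set of all $\Q$--handlebodies with boundary $\Sigma$ and Lagrangian $\Lag$, up to homeomorphism fixing $\Sigma$. It is stable under LP--surgeries. Let $\Rel\subset\Q\Hb$ be spanned by the brackets of two disjoint LP--surgeries and by the brackets of one Borromean surgery. Write $\lambda(C)$ for the class of $C\in\Hb$ in $\Q\Hb/\Rel$.

For a $\Q$--sphere $M$, the difference
$$\kappa(M)=\lambda(C\sharp M)-\lambda(C)$$
does not depend on $C$. Indeed, we can make the connected sum in a collar of $\Sigma$, and replacing the complement of the collar by another element of $\Hb$ is a disjoint LP--surgery.

\begin{proposition} \label{proplocal}
For $A,B\in\Hb$, there is a rational number $r=r(\frac BA)>0$ such that:
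\begin{enumerate}
\item $|H_1(M(\frac BA);\Z)|=r\,|H_1(M;\Z)|$ for every $\Q$--sphere $M$ containing $A$,
\item $\lambda(B)-\lambda(A)=\sum_pv_p(r)\,\kappa(M_p)$.
\end{enumerate}
\end{proposition}

The set $\Hb$ contains a standard handlebody $H$, since a basis of $\Lag\cap H_1(\Sigma;\Z)$ extends to a symplectic basis and the mapping class group surjects onto the symplectic group. Embed $H$ in $S^3$ in the standard way. By the Lickorish--Wallace theorem, every element of $\Hb$ is the result $H_L$ of surgery on a framed link $L\subset H$.

A \emph{lattice} is a free abelian group $W$ of finite rank, with a symmetric bilinear form $q:W\times W\to\Z$ and a homomorphism $h:W\to H_1(H;\Z)$. We write $\det W$ for the determinant of $q$. The lattice $W_L$ of an oriented framed link $L\subset H$ has the components as a basis, $q$ being the linking form in $S^3$ and $h$ the homology class. Every lattice, with any basis, arises in this way: choose knots in the required classes, then adjust the clasps and the framings.

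Call $W$ \emph{admissible} if $q$ is non-degenerate and $(\ker h)^\perp\subset\ker h$ in $W_\Q=W\otimes\Q$. In matrix terms, the second condition reads $hq^{-1}h^T=0$. Admissibility depends only on $(W_\Q,q,h)$.

\begin{lemma} \label{lemlattice}
We have $H_L\in\Hb$ if and only if $W_L$ is admissible. In that case:
\begin{enumerate}
\item for any embedding of $H$ in a $\Q$--sphere $M$, surgery on $L$ multiplies $|H_1(M;\Z)|$ by $|\det W_L|$,
\item $\lambda(H_L)$ depends only on the isomorphism class of $W_L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $W=W_L$. Linking numbers with $L$ and homology classes in $H$ identify $H_1(H\setminus L;\Q)$ with $W_\Q^*\oplus H_1(H;\Q)$. Surgery kills the elements $(q(e,\cdot),h(e))$ for $e\in W_\Q$. Write $H_1(\Sigma;\Q)=\Lag\oplus\Lag'$, where $\Lag'$ is the Lagrangian of the exterior of $H$ in $S^3$. Then $\Lag$ maps onto $\mathrm{im}(h^T)\oplus0$, and $\Lag'$ maps isomorphically onto $0\oplus H_1(H;\Q)$. Now $H_L\in\Hb$ means that $\Lag'\to H_1(H_L;\Q)$ is an isomorphism and that $\Lag$ maps to zero. The first condition says that $q$ is invertible over $\Q$. The second then says that $hq^{-1}h^T=0$.

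(1) Two disjoint cycles of $H$ have the same linking number in $M$ and in $S^3$ if one of them bounds in $H$. So the linking matrix of $L$ in $M$ is $q+h^Tbh$ for some rational bilinear form $b$ on $H_1(H;\Q)$. It has the same determinant as $q$, because $q^{-1}h^Tbh$ has square zero. This matrix expresses the longitudes of $L$ in terms of the meridians in $H_1(M\setminus L;\Q)$. The absolute value of its determinant is therefore the ratio of the indices of the subgroups of $H_1(M\setminus L;\Z)$ that they generate, and these indices are the two orders to be compared.

(2) Handle slides and changes of orientation realize all changes of basis and preserve $H_L$. So it suffices to compare links $L$ and $L'$ that have the same $q$ and $h$ in their given bases. Join each component of $L$ to $\Sigma$ by an arc, and let $P$ be the union of the exterior of $H$ with a regular neighborhood of $L$ and of these arcs. Define $P'$ likewise, and identify it with $P$ by a homeomorphism that respects the framings and is the identity outside $H$. By Alexander duality, the exterior of $P$ in $S^3$ is a $\Z$--handlebody, whose Lagrangian consists of the classes on $\partial P$ that link no cycle in the interior of $P$. These linking numbers are determined by $q$ and $h$. By Theorem \ref{thAL}, the exteriors of $P$ and $P'$ are related by Borromean surgeries, and hence so are $H_L$ and $H_{L'}$.
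\end{proof}

We may thus write $\lambda(W)$ for an admissible lattice $W$. For an integer $a\neq0$, let $\langle a\rangle$ be the lattice of an $a$--framed unknot in a ball, and let $\kappa_a$ be the value of $\kappa$ on the corresponding lens space. Then
\begin{equation} \label{eqsum}
\lambda(W\oplus\langle a\rangle)=\lambda(W)+\kappa_a,\qquad \kappa_{\pm1}=0.
\end{equation}
The next lemma is the key step.

\begin{lemma} \label{lemindex}
If $W$ is admissible and $W'\subset W$ has prime index $p$, then $\lambda(W')=\lambda(W)+\kappa_{p^2}$.
\end{lemma}
\begin{proof}
Both $W'\oplus\langle1\rangle$ and $W\oplus\langle p^2\rangle$ have index $p$ in $U=W\oplus\langle1\rangle$. By \eqref{eqsum}, it suffices to show that $\lambda(U_1)=\lambda(U_2)$ for any two distinct sublattices $U_1,U_2$ of index $p$ in $U$.

They are the kernels of two independent linear forms modulo $p$. Since $SL_k(\Z)\to SL_k(\Z/p\Z)$ is onto, $U$ has a basis $(e_j)$ such that, for $i=1,2$, replacing $e_i$ by $pe_i$ gives a basis of $U_i$. Realize $(e_j)$ by a link $L$. In a tubular neighborhood $T_i$ of the component $L_i$, take a $p$--fold cable $L'_i$ with framing $p^2q(e_i,e_i)$. Let $l_i\subset\partial T_i$ be the framing curve of $L_i$. The framing curve of $L'_i$ is homologous to $pl_i$ in $T_i\setminus L'_i$, as the two have the same class in $T_i$ and the same linking number with $L'_i$. Hence surgery on $L_i$ and surgery on $L'_i$ both turn $T_i$ into a $\Q$--handlebody with Lagrangian $\Q l_i$. In other words, replacing $L_i$ by $L'_i$ is an LP--surgery on $H_L$. The surgeries for $i=1,2$ are disjoint, so
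$$\lambda(U_1)+\lambda(U_2)=\lambda(U)+\lambda(U_1\cap U_2).$$
The plane $U/(U_1\cap U_2)$ contains $p+1\geq3$ lines, so a third sublattice $U_3$ of index $p$ contains $U_1\cap U_2$. The identities above for $(U_1,U_3)$ and for $(U_2,U_3)$ have the same right-hand side. Thus $\lambda(U_1)=\lambda(U_2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplocal}]
Write $A=H_L$ and $B=H_{L'}$, and set $r=|\det W_{L'}/\det W_L|$. Lemma \ref{lemlattice}(1), applied in $M(\frac HA)$, gives (1).

Let $c:\Q^*\to\Q\Hb/\Rel$ be the homomorphism with $c(-1)=0$ and $c(p)=\frac12\kappa_{p^2}$, and set $\hat\lambda(W)=\lambda(W)-c(\det W)$. By Lemma \ref{lemindex}, $\hat\lambda$ is unchanged by passing to a sublattice of prime index, hence of any finite index. Two lattices that span the same rational space have a common sublattice of finite index. So $\hat\lambda(W)$ depends only on $(W_\Q,q,h)$.

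By \eqref{eqsum}, adding a summand $\langle a\rangle$ changes $\hat\lambda$ by $\kappa_a-c(a)$. By Lagrange's theorem, $|a|$ is the norm of a quaternion $u$ with integer coordinates. The vectors $u,iu,ju,ku$ exhibit $\langle a\rangle^{\oplus4}$ as a sublattice of finite index in $\langle\pm1\rangle^{\oplus4}$. Hence $4(\kappa_a-c(a))=0$, and summands $\langle a\rangle$ do not affect $\hat\lambda$.

Let $W$ be admissible, and let $(u_i)$ be a basis of the totally isotropic subspace $(\ker h)^\perp$ of $W_\Q$. Choose vectors $u'_i$ with $q(u_i,u'_j)=\delta_{ij}$ and $q(u'_i,u'_j)=0$. Rescale each pair $(u_i,u'_i)$ by inverse factors so that $h(u'_i)$ is integral. As $h(u_i)=0$, these vectors generate a lattice $W_0$. It is the lattice of a link made of knots and their $0$--framed meridians. Surgery on such a link gives back $H$, so $\hat\lambda(W_0)=\lambda(H)$. The orthogonal complement of $W_0$ in $W_\Q$ lies in $\ker h$ and has an orthogonal basis. Thus $W$ is rationally isomorphic to some $W_0\oplus\langle a_1\rangle\oplus\dots\oplus\langle a_m\rangle$, and $\hat\lambda(W)=\lambda(H)$.

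It follows that $\lambda(B)-\lambda(A)=c(r)$. The case $B=A\sharp M_p$ gives $c(p)=\kappa(M_p)$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thphi}]
Consider disjoint null LP--surgeries $\frac{B_i}{A_i}$, $1\leq i\leq n$, on $(M,K)$. Let $\Hb_i$ be the set $\Hb$ that contains $A_i$. Regluing defines a linear map $\Q\Hb_1\otimes\dots\otimes\Q\Hb_n\to\F_0$, which sends $\bigotimes_i(A_i-B_i)$ to the bracket of the given surgeries. The reglued pieces are null, since their rational first homology comes from their boundaries. By Proposition \ref{proplocal}(2), each $A_i-B_i$ is a linear combination of brackets of three kinds: of a connected sum with some $M_p$, of a Borromean surgery, and of two disjoint surgeries. Expand the tensor product. The terms with a factor of the third kind lie in $\F_{n+1}$, and the classes of the other terms lie in the image of $\varphi_n$.

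It remains to see that the choice of $M_p$ does not matter. By Proposition \ref{proplocal} in genus $0$, two choices, once punctured, differ by an element of $\Rel$. So it suffices to check that $[\Gamma]=0$ when one component of $\Gamma$ lies in a $\Q$--ball disjoint from $K$ and from the other components. Its tripod has colors $0$ and no linking with other tripods. Negating its three rows leaves $D(\Gamma)$ unchanged, so $D(\Gamma)=-D(\Gamma)$ by LV.
\end{proof}

\section{The augmented Lescop/Kricker invariant} \label{secaug}

\begin{proof}[Proof of Theorem \ref{thZ}]
Let $s_1,\dots,s_n$ be disjoint null LP--surgeries on $(M,K)$. By Proposition \ref{proplocal}(1), performing $s_i$ multiplies $\omega(|H_1|)$ by $\omega_i=\omega(r(s_i))$, whichever other surgeries have been performed. Viewing the $s_i$ as commuting operators and writing $1-\omega_is_i=(1-s_i)+(1-\omega_i)s_i$, we find that the value of $Z^{aug}$ on their bracket is
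$$\omega\big(|H_1(M;\Z)|\big)\sum_{J\subset\{1,\dots,n\}}\ \prod_{j\in J}(1-\omega_j)\ Z\big([(M,K)(s_J);(s_i)_{i\notin J}]\big).$$
Each $1-\omega_j$ starts in degree at least $1$, and the last factor starts in degree at least $n-|J|$ by Theorem \ref{thsplit}. So $Z_k^{aug}$ vanishes on $\F_n$ for $k<n$.

Now let the surgeries consist of a Y--link $\Gamma$ and of connected sums with $M_{p_1},\dots,M_{p_m}$, and take the part of degree $n$. A Borromean surgery has $\omega_j=1$, so $J$ must contain only connected sums. By Theorem \ref{thsplit}, it must contain all of them. For the connected sum with $M_p$, the series $1-\omega_j$ starts with $\bullet_p$. We are left with $\psi_{n-m}(D(\Gamma))\sqcup\bullet_{p_1}\sqcup\dots\sqcup\bullet_{p_m}$. Since the diagrams $D(\Gamma)$ span $\A_{n-m}(\Al,\bl)$, we get $Z_n^{aug}\circ\varphi_n=\psi_n$.
\end{proof}

\section{Inverting $\psi_n$ for direct sums} \label{secpsi}

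The case $\Al=0$ of Theorem \ref{thsum} was settled in the proof of Theorem \ref{thuniv}, so assume $\Al\neq0$. Since $\bl$ is hermitian and non-degenerate, $\varepsilon=\delta/\bar\delta$ is a unit of $\Lambda$, and conjugation acts on $R=\Lambda/(\delta)$. The form $\beta=\delta\bl:\Al\times\Al\to R$ satisfies $\beta(y,x)=\varepsilon\overline{\beta(x,y)}$. Choose $e\in\Al$ with annihilator $(\delta)$. No non-zero element of $R$ kills the ideal $\beta(e,\Al)$, whereas every proper ideal of $R$ has a non-zero annihilator. So we can fix $e'\in\Al$ with $\beta(e,e')=1$.

\begin{lemma} \label{lemtwo}
Let $\theta$ be a $\Q$--bilinear map from $\Al\times\Al$ to a $\Q$--vector space, invariant under the automorphisms of $(\Al,\bl)$. Then $\theta(x,y)$ depends only on $\bl(x,y)$.
\end{lemma}
\begin{proof}
Let $S\subset\mathrm{End}_R(\Al)$ be the $\Q$--span of the automorphisms of $(\Al,\bl)$. It is an algebra, and it contains $R$ because $t$ is an automorphism. Every $g\in S$ satisfies $\theta(gx,y)=\theta(x,g^*y)$, where $g^*$ is the adjoint of $g$. We claim that $S$ contains all the maps $g_{a,b}:z\mapsto\beta(z,a)b$. As $g_{e',x}(e)=x$, this gives
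$$\theta(x,y)=\theta(e,g_{e',x}^*y)=\theta\big(e,\overline{\beta(x,y)}\,e'\big),$$
and the lemma follows.

For $a\in\Al$ and $s\in\Q$, set $d=\frac12\beta(a,a)+s(1-\varepsilon)$, so that $d+\varepsilon\bar d=\beta(a,a)$. If $d$ is a unit, the quasi-reflection $g=1-d^{-1}g_{a,a}$ satisfies
$$\beta(gx,gy)-\beta(x,y)=\frac{\beta(x,a)\overline{\beta(y,a)}}{d\bar d}\,\big(\beta(a,a)-d-\varepsilon\bar d\big)=0.$$
It is then an automorphism, and $g_{a,a}\in S$. No maximal ideal of $R$ contains all the values of $d$: it would contain both $1-\varepsilon$ and $\beta(e,e')+\beta(e',e)=1+\varepsilon$. As $R$ has finitely many maximal ideals, $d$ is a unit on a Zariski dense subset of the finite dimensional $\Q$--vector space $\Al\times\Q$. The condition $g_{a,a}\in S$ is polynomial in $a$, so it holds for all $a$.

Consequently $\beta(a,b)g_{a,b}=g_{b,b}\,g_{a,a}\in S$. The pairs $(a,b)$ for which $\beta(a,b)$ is a unit form a Zariski open set containing $(e,e')$. By density again, $g_{a,b}\in S$ for all $a$ and $b$.
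\end{proof}

\begin{proof}[Proof of Theorem \ref{thsum}]
Let $D$ be a diagram of $\A_n(\delta)$. It has $3n/2\leq N$ edges, so we can assign to them distinct summands of $\Al^{\oplus N}$. Cut each edge, with label $f$, into two legs $v,w$ with $f_{vw}=f$. Color them by elements $x,y$ of the assigned summand such that $f$ lifts $\bl(x,y)$, for instance $x=e$ and $y=\overline{\delta f}\,e'$. Set all other linkings to $0$. We call the resulting split diagram an \emph{opening} of $D$.

All openings of $D$ have the same class $\Phi(D)$. Indeed, Aut allows us to permute the summands. To change the colors at one edge, fix everything else and choose a $\Q$--linear section $\sigma$ of $\delta^{-1}\Lambda\to\delta^{-1}\Lambda/\Lambda$. Let $\theta(x,y)$ be the class of the diagram with colors $x,y$ and linking $\sigma\bl(x,y)$ at this edge. It is bilinear by LV, and invariant by Aut applied to the one summand. By Lemma \ref{lemtwo}, it depends only on $\bl(x,y)$. By LD, the opening differs from $\theta(x,y)$ by a diagram that depends only on $f$.

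The map $\Phi$ respects AS and OR. It respects LE by LV, using the colors $e$ and $\overline{\delta f}\,e'$. It respects Hol by Hol and EV. It respects IHX, since opening the central edge with colors $0$ amounts to cutting it. Hence $\Phi$ is a linear map on $\A_n(\delta)$. Only one pairing of an opening has no zero linking imposed on it, so $\psi_n\circ\Phi=\mathrm{id}$.

We prove that $\Phi$ is onto by induction on the number $k\leq3n\leq2N$ of legs of a diagram $D$. Modulo diagrams with fewer legs, $D$ is independent of its linkings and multilinear in its colors. So assume that each leg is colored in a single summand. If some summand carries an odd number of legs, then negating that summand shows that $D\equiv0$.

Suppose that all summands carry an even number of legs and that one of them carries $2m\geq4$ legs. Then another summand carries none. Apply to these two summands the rotation with cosine $\frac35$ and sine $\frac45$, and expand. Since exchanging them is also an automorphism, we get
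$$\Big(1-\big(\tfrac35\big)^{2m}-\big(\tfrac45\big)^{2m}\Big)D\equiv\text{a combination of diagrams that use more summands}.$$
The coefficient is not zero. By descending induction on the number of summands used, we may thus assume that each summand carries zero or two legs. We may also take the linkings between different summands to be $0$. Then $\cut(D)$ is an opening, the new pairs of legs being assigned to unused summands. So $\Phi$ is onto, and $\psi_n$ is its inverse.
\end{proof}

\end{document}
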